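# No Small Groves of Silver Trees

Claude

*Autonomous unpublished manuscript*

*Mathematics subject classification.* 03E05, 03E17, 03E40.
*Key words and phrases.* Silver forcing, maximal antichain, antichain number, Silver null ideal, partition into boxes.

**Abstract.** We prove in ZFC that every maximal antichain in Silver forcing is countable or has size $\mathfrak c$. The previous lower bound for uncountable maximal antichains, due to Spinas and Wyszkowski, was the dominating number $\mathfrak d$. More precisely, for each uncountable maximal antichain we find a perfect set of conditions, no two of which are compatible with the same member. Hence every new real destroys its maximality. The method also shows that every partition of the Baire space into compact boxes has size $\mathfrak c$.

## Introduction

In 1978, J. Stern [St] showed that the real line can be partitioned into $\omega_1$ nonempty closed sets in a model where CH fails (see also [Mi]). Such a partition yields a maximal antichain of size $\omega_1<\mathfrak c$ in Sacks forcing $\mathbb S$. This leads to the *antichain number* $\mathfrak a(\mathbb J)$ of a tree forcing $\mathbb J$, the least size of an uncountable maximal antichain in $\mathbb J$. Maximal antichains determine the $\sigma$-ideal associated with $\mathbb J$, and their structure has been used to study its additivity and cofinality (see [Re], [SW], [BKW]). Repický [Re] proved that $\mathfrak d=\mathfrak c$ implies $\mathfrak a(\mathbb S)=\mathfrak c$, and Hein and Spinas [HS] proved $\mathfrak a(\mathbb S)\geq\mathfrak d$. Maximal antichains of uncountable size below $\mathfrak c$ also exist consistently in Mathias forcing and in splitting tree forcing (for the latter see [Wy]).

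For Silver forcing $\mathbb V$, Spinas and Wyszkowski [SW] established $\mathfrak a(\mathbb V)\geq\mathfrak d$. As far as we know this bound has not been improved. It leaves open whether $\mathfrak a(\mathbb V)<\mathfrak c$ is consistent, and in particular what $\mathfrak a(\mathbb V)$ is in the Sacks and random models. We settle this problem in sections 1 and 2 by showing that
$$\mathfrak a(\mathbb V)=\mathfrak c$$
holds in ZFC. The result follows from a perfect set theorem (Theorem 2.1), which also shows that no uncountable maximal antichain in $\mathbb V$ survives the addition of a real.

The method comes from Brendle's work [Br] on the non-inclusion of tree ideals. There, cardinal assumptions are avoided by growing a perfect tree of a special shape, so that each set in a given family catches very few of its branches. We use in particular the *elm trees* of [Br, 3.1], whose branches have pairwise almost disjoint ranges. Our elm trees have conditions as branches, and these deviate from a fixed condition on almost disjoint sets. They can be grown unless the antichain has a strong local covering property. That property in turn lets us grow a tree of a second kind.

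Section 3 applies the same ideas to partitions of products into boxes, for which Stern's phenomenon turns out to be impossible. Section 4 contains comparisons with other forcings, an example showing that antichains cannot be replaced by predense sets, and a version for Grigorieff forcing.

**Notation.** Countable means finite or countably infinite. For the cardinals $\mathfrak a,\mathfrak d,\mathfrak r$ see [Bl]. The length of a finite sequence $\sigma$ is $|\sigma|$, concatenation is written ${}^\frown$, and $\sigma\subseteq\tau$ means that $\sigma$ is an initial segment of $\tau$. Let $\mathcal B$ be a set of infinite sequences over a countable alphabet. We call $s\in\mathcal B$ a *condensation point* of $\mathcal B$ if, for every $m$, uncountably many $b\in\mathcal B$ satisfy $b{\restriction}m=s{\restriction}m$. Every uncountable $\mathcal B$ contains a condensation point.

## § 1. Preliminaries

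**1.1.** A *pattern* is a finite or infinite sequence with entries in $\{0,1,*\}$. It is *binary* if $*$ does not occur in it. For patterns $\sigma,\tau$ we say that

- $\sigma$ and $\tau$ *clash* if $\{\sigma(i),\tau(i)\}=\{0,1\}$ for some $i$;
- $\sigma\preceq\tau$ if $\tau(i)\in\{\sigma(i),*\}$ for every $i$ at which both are defined.

The letters $u,v,w$ denote finite binary patterns in sections 1 and 2. Note that $u\preceq\tau$ holds iff $u$ and $\tau$ do not clash.

*Silver forcing* $\mathbb V$ consists of the infinite patterns $p$ for which $\mathrm{fr}(p):=\{i: p(i)=*\}$ is infinite. It is ordered by $\preceq$, which we write as $\leq$ between conditions. The set $[p]:=\{z\in2^\omega: z\preceq p\}$ is the set of branches of the corresponding Silver tree. We give $\mathbb V$ the topology inherited from $\{0,1,*\}^\omega$.

Two conditions $p,q$ are compatible iff they do not clash and $\mathrm{fr}(p)\cap\mathrm{fr}(q)$ is infinite. If they are incompatible, then $[p]\cap[q]$ is finite.

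**1.2.** For a finite pattern $\sigma$ and $p\in\mathbb V$, let $p^\sigma$ be the condition which begins with $\sigma$ and agrees with $p$ from $|\sigma|$ on. For $p,q\in\mathbb V$, let $p\vee q$ be the condition whose $i$-th entry is $p(i)$ if $p(i)=q(i)$, and $*$ otherwise. Thus $p,q\leq p\vee q$. The following facts are immediate.

(V1) If $u\preceq p$, then $p^u\leq p$. If $p\leq q$, then $p^u\leq q^u$ for every $u$.

(V2) If $p$ is compatible with $r$ and $u\preceq p$, then $p$ is compatible with $r^u$.

**1.3.** Let $\mathcal A\subseteq\mathbb V$ be a maximal antichain. A family $\langle r_x: x\in2^\omega\rangle$ of conditions is *$\mathcal A$-separated* if $x\mapsto r_x$ is continuous and no member of $\mathcal A$ is compatible with both $r_x$ and $r_y$ for any $x\neq y$.

Call $\mathcal A$ *shallow* if
$$\forall k\in\mathbb V\ \ \exists u\preceq k\ \ \exists q\in\mathcal A\ \ (k^u\leq q).$$
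In other words, every $[k]$ has a nonempty relatively open subset lying in a single $[q]$ with $q\in\mathcal A$. The pattern $u$ can always be taken as long as we wish.

Uncountable maximal antichains of both kinds exist. If no member of $\mathcal A$ is eventually $*$, then $\mathcal A$ is not shallow. For a shallow example, identify $2^\omega$ with $2^\omega\times2^\omega$, and let $C\subseteq 2^\omega$ be a perfect set whose distinct elements differ infinitely often. Take the sets $\{z\}\times2^\omega$ for $z\in C$, together with a partition of the complement of $C\times2^\omega$ into basic clopen sets.

## § 2. The main results

**2.1. Theorem.** *For every uncountable maximal antichain $\mathcal A\subseteq\mathbb V$ there is an $\mathcal A$-separated family.*

PROOF. Fix $\mathcal A$. We first treat the case where $\mathcal A$ is not shallow, and then the case where it is.

### Elm trees

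The first lemma provides the trunk of the tree. It is the usual fusion argument for $\mathbb V$, applied to all finite modifications at once.

**Lemma 1.** *For every $k\in\mathbb V$ there are $c\leq k$ and a countable $\mathcal C\subseteq\mathcal A$ such that every $p\in\mathcal A$ which is compatible with some $c^v$ belongs to $\mathcal C$.*

PROOF. We construct $k=c_0\geq c_1\geq\cdots$ and $0=n_0<n_1<\cdots$ such that for all $j$:

(i) $c_{j+1}{\restriction}n_j=c_j{\restriction}n_j$, and $c_{j+1}$ has a $*$ in $[n_j,n_{j+1})$;

(ii) for each $u\in2^{n_j}$ there is $q_u\in\mathcal A$ with $(c_{j+1})^u\leq q_u$.

Given $c_j$ and $n_j$, start with $d=c_j$ and go through the $u\in2^{n_j}$ one at a time. By maximality there are $q_u\in\mathcal A$ and $e\leq d^u,q_u$. Replace $d$ by $e^{d\restriction n_j}$. This strengthens $d$ without changing its first $n_j$ entries. The new $d$ satisfies $d^u=e\leq q_u$, and later replacements preserve $d^u\leq q_u$. Let $c_{j+1}$ be the final $d$, and take $n_{j+1}$ large enough for (i).

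Put $c=\bigcup_j c_j{\restriction}n_j$. By (i), $c$ is a condition below all $c_j$. Let $\mathcal C$ be the set of all the $q_u$.

Suppose $p\in\mathcal A$ and $e\leq p,c^v$. Choose $j$ with $n_j\geq|v|$, and $u\in2^{n_j}$ with $u\preceq e$. Then $e^u\leq p$ and $e^u\leq c^u\leq q_u$. Since $\mathcal A$ is an antichain, $p=q_u$. ∎

**Lemma 2.** *If $\mathcal A$ is not shallow, there is an $\mathcal A$-separated family.*

PROOF. Let $k$ witness that $\mathcal A$ is not shallow. Then:

$(\star)$ If $q\in\mathcal A$ does not clash with $k$, there are infinitely many $i\in\mathrm{fr}(k)$ with $q(i)\neq *$.

Indeed, if all such $i$ were below $n$, we could pick $u\in2^n$ with $u\preceq k$ and $u\preceq q$, and then $k^u\leq q$.

Take $c\leq k$ and $\mathcal C$ from Lemma 1. Let $\langle q_n:n\in\omega\rangle$ list, possibly with repetitions, the members of $\mathcal C$ which do not clash with $k$. There is at least one, since $c$ is compatible with a member of $\mathcal A$.

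By $(\star)$ we can choose pairwise distinct numbers $i_t\in\mathrm{fr}(k)$, for $t\in2^{<\omega}$, with $q_{|t|}(i_t)\neq *$. Choose them in increasing order along an enumeration of $2^{<\omega}$, leaving an element of $\mathrm{fr}(c)$ between any two consecutive choices. The *elm tree* over $c$ has the branches
$$r_x(i)=\begin{cases}1-q_{|t|}(i)&\text{if } i=i_t \text{ and } t\subseteq x,\\ c(i)&\text{otherwise,}\end{cases}\qquad x\in2^\omega .$$
Each $r_x$ is a condition with $r_x\leq k$ and $\mathrm{fr}(r_x)\subseteq\mathrm{fr}(c)$, and $x\mapsto r_x$ is continuous. Moreover, $r_x$ clashes with every member of $\mathcal C$. It clashes with $q_n$ at $i_{x\restriction n}$, and the remaining members already clash with $k$.

Suppose $x\neq y$ and $p\in\mathcal A$ is compatible with both $r_x$ and $r_y$. The sets $\{i_t:t\subseteq x\}$ and $\{i_t:t\subseteq y\}$ have finite intersection. So there is $m$ with
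$$c(i)\in\{r_x(i),r_y(i)\}\quad\text{for all } i\geq m .$$
Pick $v\in2^m$ with $v\preceq p$. Then $p$ does not clash with $c^v$. Also $\mathrm{fr}(p)\cap\mathrm{fr}(c)$ is infinite, because it contains $\mathrm{fr}(p)\cap\mathrm{fr}(r_x)$. Hence $p$ is compatible with $c^v$, and so $p\in\mathcal C$. But then $p$ clashes with $r_x$, a contradiction. ∎

### Buds

A *bud* is a pair $\beta=(\rho,\mathcal B)$, where $\rho$ is a finite pattern, $\mathcal B\subseteq\mathcal A$ is uncountable, and $\rho\preceq b$ for all $b\in\mathcal B$. A bud $(\rho',\mathcal B')$ *extends* $\beta$ if $\rho\subseteq\rho'$ and $\mathcal B'\subseteq\mathcal B$. The *crown* of $\beta$ is
$$\mathrm{Cr}(\beta):=\{r\in\mathbb V:\ \rho\subseteq r\ \text{ and }\ \forall m\ \exists b\in\mathcal B\ (r{\restriction}m\preceq b)\}.$$
If $\beta'$ extends $\beta$, then $\mathrm{Cr}(\beta')\subseteq\mathrm{Cr}(\beta)$.

**Lemma 3.** *Let $\beta=(\rho,\mathcal B)$ be a bud and $q\in\mathcal A$.*

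*(a) $\beta$ has an extension whose pattern has a $*$ at some $i\geq|\rho|$.*

*(b) $\beta$ has an extension whose pattern clashes with $q$.*

PROOF. Put $n=|\rho|$.

(a) Every $b\in\mathcal B$ has a $*$ at some $i\geq n$. For uncountably many $b$, both $i$ and $b{\restriction}(i+1)$ are the same. Use these $b$ and the pattern $\rho^\frown b{\restriction}[n,i]$.

(b) We may assume that $\rho$ does not clash with $q$. Pick $u\in2^n$ with $u\preceq\rho$ and $u\preceq q$. For $b\in\mathcal B\setminus\{q\}$ we have $b^u\leq b$, and hence $b^u\not\leq q$. So there is $i\geq n$ with $q(i)\neq *$ and $b(i)\in\{1-q(i),*\}$. For uncountably many $b$, both $i$ and $b{\restriction}i$ are the same. Use these $b$ and the pattern $\rho^\frown (b{\restriction}[n,i))^\frown\langle1-q(i)\rangle$. ∎

The next lemma is the only place where shallowness is used.

**Lemma 4.** *Assume $\mathcal A$ is shallow. Let $(\sigma_0,\mathcal B_0)$ and $(\sigma_1,\mathcal B_1)$ be buds with $|\sigma_0|=|\sigma_1|=\ell$, and let $w\in2^\ell$. Then there are $q\in\mathcal A$ and respective extensions $\beta_0'=(\sigma_0',\mathcal B_0')$ and $\beta_1'=(\sigma_1',\mathcal B_1')$ such that:*

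*(i) $|\sigma_0'|=|\sigma_1'|$, and all new entries of both patterns are binary;*

*(ii) if $p\in\mathcal A$ satisfies $w\preceq p$ and is compatible with some $r_0\in\mathrm{Cr}(\beta_0')$ and with some $r_1\in\mathrm{Cr}(\beta_1')$, then $p=q$.*

PROOF. Fix a condensation point $s$ of $\mathcal B_1$. For each $b\in\mathcal B_0$, apply shallowness to $(b\vee s)^w$. We obtain $v_b\supseteq w$ and $q_b\in\mathcal A$ with
$$v_b\preceq(b\vee s)^w\qquad\text{and}\qquad(b\vee s)^{v_b}\leq q_b .$$
There are $v$, of length $m$ say, and a pattern $\tau$ of length $m$, such that
$$\mathcal B_0':=\{b\in\mathcal B_0: v_b=v\text{ and } b{\restriction}m=\tau\}$$
is uncountable. For every $b\in\mathcal B_0'$ we have $s^v\leq q_b$. As $\mathcal A$ is an antichain, all these $q_b$ equal a single $q$. Consequently
$$b^v\leq q\quad\text{for all } b\in\mathcal B_0'.\tag{1}$$

Put $\mathcal B_1':=\{b\in\mathcal B_1:b{\restriction}m=s{\restriction}m\}$, which is uncountable. Extend $\sigma_0$ and $\sigma_1$ to length $m$ by setting, for $\ell\leq i<m$,
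$$\sigma_0'(i)=\begin{cases}\tau(i)&\text{if }\tau(i)\neq *,\\ v(i)&\text{otherwise,}\end{cases}\qquad \sigma_1'(i)=\begin{cases}s(i)&\text{if } s(i)\neq *,\\ v(i)&\text{otherwise.}\end{cases}$$
This defines buds satisfying (i). Furthermore,
$$v(i)\in\{\sigma_0'(i),\sigma_1'(i)\}\quad\text{for }\ell\leq i<m.\tag{2}$$
This is clear if $\tau(i)$ or $s(i)$ is $*$, or if they are different binary digits. If they are the same binary digit, then $v(i)$ is that digit, because $v\preceq(b\vee s)^w$ for $b\in\mathcal B_0'$.

Let $p,r_0,r_1$ be as in (ii). Since $p$ clashes with none of $w,\sigma_0',\sigma_1'$, (2) gives $v\preceq p$. By (V2), $p$ is compatible with $r_0^v$.

It remains to see that $r_0^v\leq q$, for then $p=q$. By (1), $v\preceq q$. Suppose $i\geq m$ and $q(i)\neq *$. Choose $b\in\mathcal B_0'$ with $r_0{\restriction}(i+1)\preceq b$. By (1), $b(i)=q(i)$, and therefore $r_0(i)=q(i)$. ∎

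**Lemma 5.** *Assume $\mathcal A$ is shallow. Every bud $\beta$ has extensions $\beta_0,\beta_1$ such that no $p\in\mathcal A$ is compatible both with a member of $\mathrm{Cr}(\beta_0)$ and with a member of $\mathrm{Cr}(\beta_1)$.*

PROOF. Let $n$ be the length of the pattern of $\beta$. Start with two copies of $\beta$ and go through the $u\in2^n$ one at a time. When we reach $u$, the two current buds have patterns $\sigma_0,\sigma_1$ of a common length $\ell$, both binary on $[n,\ell)$. Apply Lemma 4 to them with
$$w_u:=u^\frown\sigma_0{\restriction}[n,\ell),$$
and call the resulting member of the antichain $q_u$. Once all $u$ have been treated, use Lemma 3(b) finitely often to extend the first bud so that its pattern clashes with every $q_u$. Let $\beta_0,\beta_1$ be the final buds.

Suppose $p\in\mathcal A$ is compatible with $r_0\in\mathrm{Cr}(\beta_0)$ and with $r_1\in\mathrm{Cr}(\beta_1)$. Choose $u\in2^n$ with $u\preceq p$. On $[n,|w_u|)$ the pattern $w_u$ agrees with $r_0$, so $w_u\preceq p$. Crowns shrink under extension, so Lemma 4(ii) gives $p=q_u$. But $q_u$ clashes with $r_0$, a contradiction. ∎

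### Birch trees

We can now treat the shallow case. We grow a *birch tree*, a system of buds $\beta_t=(\rho_t,\mathcal B_t)$ indexed by $t\in2^{<\omega}$.

Since $\mathcal A$ is uncountable, $\beta_{\langle\rangle}:=(\langle\rangle,\mathcal A)$ is a bud. Given $\beta_t$, take the two extensions provided by Lemma 5, and extend each of them by Lemma 3(a). Call the results $\beta_{t^\frown\langle0\rangle}$ and $\beta_{t^\frown\langle1\rangle}$. Put
$$r_x:=\bigcup_n\rho_{x\restriction n}\qquad(x\in2^\omega).$$

A new $*$ appears at every step, so $r_x\in\mathbb V$, and $x\mapsto r_x$ is continuous. We also have $r_x\in\mathrm{Cr}(\beta_{x\restriction n})$ for all $n$. Indeed, given $m$, take $j\geq n$ with $|\rho_{x\restriction j}|\geq m$; then any $b\in\mathcal B_{x\restriction j}$ satisfies $r_x{\restriction}m\preceq b$.

If $x\neq y$ and $t$ is their longest common initial segment, then one of $r_x,r_y$ lies in the crown of $\beta_{t^\frown\langle0\rangle}$ and the other in the crown of $\beta_{t^\frown\langle1\rangle}$. By Lemma 5, no member of $\mathcal A$ is compatible with both. So the family is $\mathcal A$-separated. Together with Lemma 2, this proves Theorem 2.1. ∎

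**2.2. Corollary.** *$\mathfrak a(\mathbb V)=\mathfrak c$. More generally, if $\mathcal A\subseteq\mathbb V$ is a maximal antichain and $k\in\mathbb V$, then the set of members of $\mathcal A$ compatible with $k$ is countable or has size $\mathfrak c$.*

PROOF. Let $\mathcal A$ be an uncountable maximal antichain and let $\langle r_x\rangle$ be $\mathcal A$-separated. Choose $p_x\in\mathcal A$ compatible with $r_x$. The $p_x$ are pairwise distinct, so $|\mathcal A|=\mathfrak c$.

For the second statement, consider the greatest lower bounds $p\wedge k$, where $p\in\mathcal A$ is compatible with $k$. They are pairwise incompatible and form a maximal antichain below $k$. The enumeration of $\mathrm{fr}(k)$ induces an isomorphism between $\mathbb V$ and the conditions below $k$, so the first statement applies. ∎

**2.3. Corollary.** *Let $M\subseteq N$ be transitive models of ZFC such that $N$ contains a real not in $M$. Let $\mathcal A\in M$ be a maximal antichain of Silver forcing in $M$. Then $\mathcal A$ is maximal in $N$ iff $\mathcal A$ is countable in $M$.*

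PROOF. Compatibility is arithmetical. So the maximality of a countable antichain is a $\Pi^1_1$ statement about an enumeration of it, and is absolute.

Suppose $\mathcal A$ is uncountable in $M$, and take an $\mathcal A$-separated family in $M$. Interpret the continuous map $x\mapsto r_x$ in $N$. By $\Pi^1_1$ absoluteness, its values are still conditions, and each $p\in\mathcal A$ is still compatible with $r_x$ for at most one $x$. If there is such an $x$ in $N$, there is one in $M$, by $\Sigma^1_1$ absoluteness. Thus for $x\in N\setminus M$ the condition $r_x$ is incompatible with all of $\mathcal A$. ∎

**2.4. Corollary.** *If $\mathcal A\subseteq\mathbb V$ is an antichain with $\omega<|\mathcal A|<\mathfrak c$, then there is $r\in\mathbb V$ such that $[r]$ is disjoint from $\bigcup_{p\in\mathcal A}[p]$.*

PROOF. By 2.2, some $k$ is incompatible with all members of $\mathcal A$. Then $[k]$ meets the union in fewer than $\mathfrak c$ points. Split $[k]$ into $\mathfrak c$ pairwise disjoint sets of the form $[r]$; one of them misses these points. ∎

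## § 3. Some results concerning partitions into boxes

**3.1.** Let $X=\prod_i X_i$ be a product of countably many nonempty countable discrete spaces. A *box* is a nonempty set $B=\prod_i B_i$ with $B_i\subseteq X_i$. Boxes are closed, and they are stable under *mixing*: if $y,y'\in B$ and $z(i)\in\{y(i),y'(i)\}$ for all $i$, then $z\in B$.

For $u\in\prod_{i<m}X_i$ we define $z^u$ as in 1.2, and put $K^u:=\{z^u:z\in K\}$.

**Theorem.** *If $\mathcal P$ is an uncountable partition of $X$ into boxes, then there is a nonempty perfect set which meets each piece in at most one point. In particular $|\mathcal P|=\mathfrak c$.*

PROOF. It suffices to find a continuous map $x\mapsto z_x$ from $2^\omega$ to $X$ such that no piece contains $z_x$ and $z_y$ for $x\neq y$.

*Case 1.* There is a box $K$ such that no $K^u$, with $u$ an initial segment of a point of $K$, is contained in a piece.

Then every piece $Q$ which meets $K$ satisfies $K_i\not\subseteq Q_i$ for infinitely many $i$. Fix $c\in K$. The family $\mathcal C$ of pieces containing a finite modification of $c$ is countable. Let $\langle Q^n:n\in\omega\rangle$ list those members of $\mathcal C$ which meet $K$. For $t\in2^{<\omega}$ choose pairwise distinct $i_t$ and values $e_t\in K_{i_t}\setminus Q^{|t|}_{i_t}$.

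Let $z_x$ take the value $e_t$ at $i_t$ for each $t\subseteq x$, and agree with $c$ elsewhere. Then $z_x$ lies in $K$ and in no member of $\mathcal C$. If $x\neq y$, then $c(i)\in\{z_x(i),z_y(i)\}$ for almost all $i$. By mixing, a piece containing both $z_x$ and $z_y$ would contain a finite modification of $c$, and so would belong to $\mathcal C$. This is impossible.

*Case 2.* There is no such box.

Let $Y$ consist of one point from each piece.

CLAIM. *Every uncountable $Z\subseteq Y$ has uncountable subsets $Z_0,Z_1$ such that no piece meets both closures $\overline{Z_0}$ and $\overline{Z_1}$.*

*Proof.* Let $s$ be a condensation point of $Z$. For $z\in Z$ put $K(z):=\prod_i\{z(i),s(i)\}$. Choose an initial segment $v_z$ of a point of $K(z)$, and a piece $Q_z\supseteq K(z)^{v_z}$. There is an uncountable $Z_0\subseteq Z$ on which $v_z$ has a constant value $v$, of length $m$ say, and on which $z{\restriction}m$ is constant. For $z\in Z_0$ the piece $Q_z$ contains $s^v$, so all these pieces equal a single $Q$. Put $Z_1:=\{z\in Z:z{\restriction}m=s{\restriction}m\}$.

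Suppose a piece $B$ contains $y_0\in\overline{Z_0}$ and $y_1\in\overline{Z_1}$. Then $y_0^v\in B$ by mixing, and $y_0^v\in Q$ because $Q$ is closed. So $B=Q$.

Now $Q$ contains only one point of $Y$. Hence some basic clopen set disjoint from $Q$ contains uncountably many points of $Z_0$. Shrink $Z_0$ to these points. ∎

The sets $Z_0,Z_1$ can be shrunk further to have arbitrarily small diameter in the usual complete metric. Iterating the Claim gives uncountable sets $Z_t$, for $t\in2^{<\omega}$, decreasing along branches and with diameters tending to $0$. Let $z_x$ be the unique point of $\bigcap_n\overline{Z_{x\restriction n}}$. ∎

The last step is the familiar construction of a perfect homogeneous set for an open colouring (compare [Fe]).

**3.2. Corollary.** *Every partition of $\omega^\omega$ into compact boxes has size $\mathfrak c$.*

PROOF. Such a partition is uncountable, since $\omega^\omega$ is not $\sigma$-compact. ∎

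By contrast, $\mathfrak d$ compact boxes always cover $\omega^\omega$, and a partition of $\omega^\omega$ into $\omega_1<\mathfrak c$ compact sets exists consistently [Mi].

## § 4. Odds and ends

**4.1.** Corollary 2.2 distinguishes $\mathbb V$ from Sacks forcing and from Mathias forcing. We recall the folklore reasons.

If $\langle C_\alpha:\alpha<\omega_1\rangle$ partitions $2^\omega$ into nonempty closed sets and $\omega_1<\mathfrak c$, then the perfect sets $C_\alpha\times2^\omega$ form a maximal antichain in Sacks forcing on $2^\omega\times2^\omega$. Indeed, every perfect set meets one of them in an uncountable closed set.

If $\mathcal D$ is a mad family, then the Mathias conditions $(s,\{n\in D:n>\max s\})$, where $D\in\mathcal D$ and either $s=\emptyset$ or $\max s\notin D$, form a maximal antichain of size $|\mathcal D|$. Here $\max\emptyset=-1$. So Mathias forcing has a maximal antichain of size $\mathfrak a$.

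**4.2.** Pairwise incompatibility is essential in 2.2, since $\mathfrak r<\mathfrak c$ is consistent.

**Proposition.** *There is a predense subset of $\mathbb V$ of size at most $\mathfrak r$ with no countable predense subset.*

PROOF. Let $\mathcal R$ be a family of $\mathfrak r$ infinite sets such that every subset of $\omega$ contains or is disjoint from a member of $\mathcal R$. Split each $A\in\mathcal R$ into infinite sets $A_0,A_1$. For $e,j\in2$, let $p_{A,e,j}$ have the value $e$ on $A_j$ and $*$ elsewhere.

Given $r\in\mathbb V$, choose $A\in\mathcal R$ contained in or disjoint from $r^{-1}\{1\}$, and let $e=1$ or $e=0$ accordingly. Choose $j$ with $\mathrm{fr}(r)\setminus A_j$ infinite. Then $r$ is compatible with $p_{A,e,j}$, so these conditions form a predense set.

Each of them has infinitely many binary entries. Hence for any countably many of them there is a condition which clashes with them all. ∎

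**4.3.** For a filter $\mathcal F$ containing the cofinite sets, *Grigorieff forcing* $\mathbb G_{\mathcal F}$ [Gr] consists of the $p\in\mathbb V$ with $\mathrm{fr}(p)\in\mathcal F$. Two of its conditions are compatible iff they do not clash.

Consider the game in which, in round $n$, player I plays $F_n\in\mathcal F$ and player II answers with a finite $a_n\subseteq F_n$. Player II wins if $\bigcup_n a_n\in\mathcal F$. If $\mathcal F$ is a non-meager P-filter, then I has no winning strategy [La].

**Proposition.** *If $\mathcal F$ is a non-meager P-filter, then Theorem 2.1 holds for $\mathbb G_{\mathcal F}$. In particular $\mathfrak a(\mathbb G_{\mathcal F})=\mathfrak c$.*

PROOF. Read all definitions in $\mathbb G_{\mathcal F}$, which is closed under the operations of 1.2. Lemmas 3–5 need no change. In the other three constructions we must make sure that the resulting patterns lie in $\mathbb G_{\mathcal F}$.

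In Lemma 1, let I play $\mathrm{fr}(c_{j+1})\setminus n_j$, and choose $n_{j+1}$ also above II's answer. This is a strategy for I. A play in which it loses gives $\mathrm{fr}(c)\in\mathcal F$.

In Lemma 2, the sets $\{i:q_n(i)\neq *\}$ belong to the dual ideal. As $\mathcal F$ is a P-filter, some $D$ in the dual ideal almost contains them all. Choose the $i_t$ in $D$. Then $\mathrm{fr}(r_x)\supseteq\mathrm{fr}(c)\setminus D\in\mathcal F$.

For the birch tree, proceed level by level and replace the use of Lemma 3(a) as follows. For each of the finitely many buds $(\rho_t,\mathcal B_t)$ just obtained from Lemma 5, choose a condensation point $s_t$ of $\mathcal B_t$. Let $\ell$ bound the lengths of the $\rho_t$, and let I play $\bigcap_t\mathrm{fr}(s_t)\setminus\ell$. Take $m>\ell$ above II's answer, and extend each bud to
$$\big(\rho_t{}^\frown s_t{\restriction}[|\rho_t|,m),\ \{b\in\mathcal B_t:b{\restriction}m=s_t{\restriction}m\}\big).$$
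All answers of II are then contained in every $\mathrm{fr}(r_x)$. A play lost by I gives $r_x\in\mathbb G_{\mathcal F}$ for all $x$. ∎

**4.4.** The willow tree forcing $\mathbb W$ of [Br] lies between $\mathbb V$ and $\mathbb S$. Its conditions may tie several coordinates together, so their sets of branches need not be stable under mixing, and the proof of Lemma 4 does not apply to it.

**Question.** *Is $\mathfrak a(\mathbb W)<\mathfrak c$ consistent?*

## References

[Bl] A. Blass, *Combinatorial cardinal characteristics of the continuum*, in: Handbook of Set Theory, Springer, 2010, pp. 395–489.

[Br] J. Brendle, *Strolling through paradise*, Fundamenta Mathematicae, vol. 148 (1995), pp. 1–25.

[BKW] J. Brendle, Y. Khomskii and W. Wohofsky, *Cofinalities of Marczewski-like ideals*, Colloquium Mathematicum, vol. 150 (2017), pp. 269–279.

[Fe] Q. Feng, *Homogeneity for open partitions of pairs of reals*, Transactions of the American Mathematical Society, vol. 339 (1993), pp. 659–684.

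[Gr] S. Grigorieff, *Combinatorics on ideals and forcing*, Annals of Mathematical Logic, vol. 3 (1971), pp. 363–394.

[HS] P. Hein and O. Spinas, *Antichains of perfect and splitting trees*, Archive for Mathematical Logic, vol. 59 (2020), pp. 367–388.

[La] C. Laflamme, *Filter games and combinatorial properties of winning strategies*, Contemporary Mathematics, vol. 192 (1996), pp. 51–67.

[Mi] A. W. Miller, *Covering $2^\omega$ with $\omega_1$ disjoint closed sets*, in: The Kleene Symposium, North-Holland, 1980, pp. 415–421.

[Re] M. Repický, *Perfect sets and collapsing continuum*, Commentationes Mathematicae Universitatis Carolinae, vol. 44 (2003), pp. 315–327.

[SW] O. Spinas and M. Wyszkowski, *Silver antichains*, Journal of Symbolic Logic, vol. 80 (2015), pp. 503–519.

[St] J. Stern, *Partitions of the real line into $\aleph_1$ closed sets*, in: Higher Set Theory, Lecture Notes in Mathematics, vol. 669 (1978), pp. 455–460.

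[Wy] M. Wyszkowski, *On the antichain structure of compact tree forcings*, dissertation, Christian-Albrechts-Universität zu Kiel, 2014.
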